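\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{pf}{\noindent{\bf Proof.}}{\hbox{}\hfill $\Box$\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short classification of $6$-dimensional nilpotent Lie algebras
over fields of characteristic not $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, with two exceptions, the centraliser of the derived algebra of
a $6$-dimensional nilpotent Lie algebra in characteristic not $2$ has
codimension at most $2$, and is abelian if the codimension is $2$. This turns
the classification into elementary linear algebra. The result is a short and
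self-contained proof of de Graaf's theorem that there are $26+4s$ such Lie
algebras, where $s$ is the number of square classes of the field.
\end{abstract}

\section{Introduction}

The nilpotent Lie algebras of dimension $6$ were listed by V.~Morozov
(\cite{morozov}, in characteristic $0$) and classified by W.~de Graaf
(\cite{degraaf}, in characteristic not $2$). The proof in \cite{degraaf} first
treats dimension $5$. It then examines the central extensions of thirteen
smaller Lie algebras, by letting their automorphism groups act on their second
cohomology, and it separates the resulting algebras with Gr\"obner bases.
S.~Cical\`o, de Graaf and C.~Schneider (\cite{cgs}, over all fields) follow
the same method, with hand calculations in place of the Gr\"obner bases. The
simplest proof known to us is due to G.~Bazzoni and V.~Mu\~noz (\cite{bamu},
in characteristic not $2$). They work in the dual language of minimal
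algebras, and go through eleven candidates for the dimensions of the lower
central factors.

The last three proofs all build a Lie algebra $L$ one central layer at a time,
so that the cocycles of the lower layers have to be found and normalised. Here
we cut $L$ just once, along the centraliser $K$ of its derived algebra $L'$.
Only two Lie algebras have a non-abelian $L'$. For all others a dimension count
shows that $r=\dim L/K$ is at most $2$. If $r=0$, then $L$ is given by an
alternating map. If $r=1$, then $L$ is given by one nilpotent linear map and at
most one further bracket. The main case is $r=2$. There $K$ turns out to be
abelian, and isomorphism of Lie algebras becomes conjugacy of planes of
commuting $4\times 4$ matrices, together with a subspace.

In this way no cohomology space or automorphism group has to be computed, and
neither a computer nor the classification in lower dimensions is needed.
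Moreover $K$ is canonical, so the reduction to normal form also provides the
invariants that tell the normal forms apart. We obtain the main theorem of
\cite{degraaf}.

\begin{thm}\label{main}
Let $F$ be a field of characteristic not $2$, and put $s=|F^*/(F^*)^2|$. The
number $N_6(F)$ of isomorphism classes of nilpotent Lie algebras of dimension
$6$ over $F$ equals $26+4s$. Thus it is $30$ for $\C$, it is $34$ for $\R$ and
for $\F_q$ with $q$ odd, and it is infinite for $\Q$.
\end{thm}

Sections \ref{sec_cent} and \ref{sec_constr} carry out the reduction to linear
algebra. Section \ref{sec_facts} has the lemma that accounts for all four
occurrences of $s$, and the count is made in Section \ref{sec_class}. An
example follows in Section \ref{sec_exa}. In Section \ref{sec_comm} we indicate
which ingredients come from earlier work.

\section{The centraliser}\label{sec_cent}

Throughout, $F$ has characteristic not $2$ and $L$ is a nilpotent Lie algebra
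of dimension $6$ over $F$. We write $L^1=L$, $L^{i+1}=[L,L^i]$, $L'=L^2$ and
$d_i=\dim L^i/L^{i+1}$. Recall that $[L^i,L^j]\subset L^{i+j}$, and that
$d_i>0$ as long as $L^i\neq 0$. Also $d_2\leq \binom{d_1}{2}$, and hence
$d_1\geq 2$. Set
$$K=\{x\in L\mid [x,L']=0\},\qquad r=\dim L/K.$$
Then $K$ is an ideal, which is respected by all isomorphisms.

\begin{lem}\label{lem_cent}
If $L'$ is not abelian, then $(d_1,\ldots,d_5)=(2,1,1,1,1)$ and
$[L^2,L^3]=L^5$. If $L'$ is abelian, then $r\leq 2$; and if moreover $r=2$,
then $\dim L'\geq 3$ and $K$ is abelian.
\end{lem}

\begin{pf}
If $d_2\geq 2$, then $d_1\geq 3$, so $\dim L^3\leq 1$ and
$[L',L']\subset L^4=0$. So if $L'$ is not abelian, then $d_2=1$ and
$0\neq [L',L']=[L^2,L^3]\subset L^5$. This gives the first statement.

Let $L'$ be abelian, that is, $L'\subset K$. If $\dim L'=4$, then clearly
$r\leq 2$. Otherwise $\dim L'\leq 3$. The abelian Lie algebra $L/K$ acts
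faithfully on $L'$, by matrices that are strictly triangular in a basis adapted
to the $L^i$. The strictly triangular matrices of size $3$ form a non-abelian
Lie algebra of dimension $3$, and those of a smaller size form a space of
dimension at most $1$. Hence $r\leq 2$ in all cases, and $r=2$ forces
$\dim L'\geq 3$. In that event $L'$ is central of codimension at most $1$ in
$K$, so $K$ is abelian.
\end{pf}

\section{Constructing the Lie algebras with $r=2$}\label{sec_constr}

Let $A$ be a vector space of dimension $4$. For subspaces $U\subset \End(A)$
and $B\subset A$, the span of all $ub$ with $u\in U$, $b\in B$ is written $UB$.
We call $(U,M)$ an {\em admissible pair} on $A$ if
\begin{enumerate}
\item $U$ is a $2$-dimensional space of commuting nilpotent endomorphisms
of $A$,
\item $M$ is a subspace of $A$ with $UA\subset M$ and $\dim M/UA\leq 1$,
\item $U$ is faithful on $M$, i.e., no nonzero element of $U$ vanishes on $M$.
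\end{enumerate}
Two pairs are {\em conjugate} if a linear isomorphism of the underlying spaces
carries one to the other.

\begin{lem}\label{lem_pair}
The isomorphism classes of the $L$ with $L'$ abelian and $r=2$ correspond
bijectively to the conjugacy classes of admissible pairs. Every admissible pair
has $\dim M\geq 3$.
\end{lem}

\begin{pf}
Given $L$, put $A=K$, $U=(\ad L)|_K$ and $M=L'$; no choices are involved. Since
$K$ is abelian and contains $L'$, the space $U\cong L/K$ satisfies 1.\ and 3.
If $x,y$ span a complement of $K$, then $M=UA+F[x,y]$, which gives 2.

Conversely, let $(U,M)$ be admissible. Fix a basis $X,Y$ of $U$, and choose $c$
with $M=UA+Fc$. On $Fx\oplus Fy\oplus A$ define
\begin{equation}\label{eq_pair}
[x,y]=c,\quad [x,a]=Xa,\quad [y,a]=Ya,\quad [a,b]=0\qquad (a,b\in A).
\end{equation}
The Jacobi identity amounts to $XY=YX$. This Lie algebra is nilpotent, its
derived algebra is $M$, and the centraliser of $M$ is $A$. So its pair is
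$(U,M)$, and $\dim M\geq 3$ by Lemma \ref{lem_cent}.

Every $L$ with pair $(U,M)$ has the form (\ref{eq_pair}) for some such $c$. Any
other choice is $\lambda c+Xa+Yb$, with $\lambda\in F^*$ and $a,b\in A$. It
gives an isomorphic Lie algebra: multiplying $A$ by $\lambda$ replaces $c$ by
$\lambda c$, and replacing $x,y$ by $x-b,y+a$ adds $Xa+Yb$.
\end{pf}

\section{Notation and useful facts}\label{sec_facts}

Angle brackets denote linear span. Let $E\subset F$ consist of $0$ and one
element from each coset of $(F^*)^2$ in $F^*$, so that $|E|=s+1$. We use the
Jordan form of a nilpotent map, and the fact that an alternating form is
classified by its rank, which is even. The Pfaffian of an alternating form
$\omega$ in dimension $4$ is
$\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}$. A change
of basis multiplies it by the determinant of that change.

Let $P$ be a plane, i.e., a vector space of dimension $2$. We identify
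quadratic forms on $P$ with symmetric bilinear forms, and call two of them
{\em similar} if they agree up to a change of basis and a nonzero factor. We
call $T,T'\in\End(P)$ {\em equivalent} if $T'$ is conjugate to $\alpha T+\beta$
for some $\alpha\in F^*$, $\beta\in F$. Given a basis $p_1,p_2$ of $P$, define
$T_\epsilon$ by $p_1\mapsto p_2\mapsto \epsilon p_1$.

\begin{lem}\label{lem_plane}
A nonzero quadratic form on $P$ is similar to $\mathrm{diag}(1,\epsilon)$ for
exactly one $\epsilon\in E$. An endomorphism of $P$ is equivalent to exactly
one of the $s+2$ maps $0$ and $T_\epsilon$, $\epsilon\in E$.
\end{lem}

\begin{pf}
Diagonalising and rescaling the form gives $\mathrm{diag}(1,\epsilon)$ with
$\epsilon\in E$. Similarity multiplies the determinant by a nonzero square, so
$\epsilon$ is unique.

The scalar endomorphisms form one class. If $T$ is not scalar, subtract
$\frac12\tr T$ and rescale to get $T^2=\epsilon\in E$. Then take for $p_1$ a
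nonzero vector that is not an eigenvector, and $p_2=Tp_1$. Equivalence
multiplies $(\tr T)^2-4\det T$ by a nonzero square, and for $T_\epsilon$ this
number is $4\epsilon$.
\end{pf}

\section{Nilpotent Lie algebras of dimension 6}\label{sec_class}

In the first three subsections $L'$ is abelian, and in the fourth it is not.
By Lemma \ref{lem_cent} they cover every $L$ exactly once.

\subsection{$r=0$}\label{sec_r0}

Here $L'$ is central. Writing $L=V\oplus L'$, we see that $L$ is the same thing
as an alternating map $V\times V\to L'$ whose values span $L'$. From
$n=\dim L'\leq\binom{6-n}{2}$ we get $n\leq 3$. If $n=0$, then $L$ is abelian.
If $n=1$, then we have an alternating form of rank $2$ or $4$. If $n=3$, then
$\Lambda^2V\to L'$ is bijective. This makes four Lie algebras.

Let $n=2$. There is an $x\in V$ with $[x,V]=L'$. Indeed, take a basis
$[a,b],[c,d]$ of $L'$. If none of $a,b,c,d$ will do, then $[a,d]$ and $[c,b]$
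lie in $F[a,b]\cap F[c,d]=0$, and $x=a+c$ will do. Let $\langle x,y\rangle$ be
the kernel of $\ad x$ on $V$, and let $P=\langle p_1,p_2\rangle$ be a
complement, so that $\ad x:P\to L'$ is bijective. As
$$[p_1+\alpha x,p_2+\beta x]=[p_1,p_2]+[x,\alpha p_2-\beta p_1],$$
we can choose $P$ with $[P,P]=0$. Then $L$ is determined by the $T\in\End(P)$
with $[y,p]=[x,Tp]$, and every $T$ occurs. Replacing $y$ by $\alpha y+\beta x$
replaces $T$ by $\alpha T+\beta$. So by Lemma \ref{lem_plane} we may take $T=0$
or $T=T_\epsilon$ with $\epsilon\in E$.

For a linear form $\lambda$ on $L'$, let $Q(\lambda)$ be the Pfaffian of
$\lambda([\cdot,\cdot])$ on $L/L'$. The similarity class of $Q$ depends only on
$L$. Use the basis $x,y,p_1,p_2$ and put $\lambda_i=\lambda([x,p_i])$. Then
$Q=0$ for $T=0$, and $Q=\lambda_2^2-\epsilon\lambda_1^2$ for $T=T_\epsilon$.
Hence these $s+2$ Lie algebras are distinct, and $r=0$ contributes $s+6$ in
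all.

\subsection{$r=1$}\label{sec_r1}

Write $L=Fx\oplus K$, let $D=(\ad x)|_K$, and let $Z$ be the centre of $K$. We
have $L'=DK+[K,K]\subset Z$. Since $D$ is a derivation with values in $Z$, it
vanishes on $[K,K]$. As $DL'\neq 0$, we arrive at
\begin{equation}\label{eq_D}
DK+[K,K]\subset Z,\qquad D[K,K]=0,\qquad D^2\neq 0.
\end{equation}
Conversely, a nilpotent linear map $D$ on a $5$-dimensional Lie algebra $K$
that satisfies (\ref{eq_D}) is a derivation. It defines a nilpotent Lie algebra
$L=Fx\oplus K$, in which $L'$ is abelian with centraliser $K$.

If $K$ is abelian, then $L$ determines $D$ up to a nonzero factor. So we get
four Lie algebras, from the Jordan types $(5)$, $(4,1)$, $(3,2)$, $(3,1,1)$.

Suppose that $K$ is not abelian. Then $\dim Z\leq 3$, while $\dim Z\geq 2$
because $DZ\neq 0$. If $\dim Z=2$, then $[K,K]$ is the line $Z\cap\ker D$, and
the bracket is a non-degenerate alternating form on the $3$-dimensional space
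$K/Z$, which is impossible. Hence $\dim Z=3$. Write
$$K=\langle u,v\rangle\oplus Z,\qquad z=[u,v],\qquad W=DZ+Fz,$$
so that $L'=W+\langle Du,Dv\rangle$. Since $DZ=[L,Z]$ and $Fz=[K,K]$, the
triple $(\dim DZ,\dim W,\dim L')$ is an invariant of $L$. We show that it
determines $L$. By adding elements of $Z$ to $u$ and $v$, and an element of
$\langle u,v\rangle$ to $x$, we can change $Du$ and $Dv$ by arbitrary elements
of $W$, without affecting $z$ or $D|_Z$. So each of $Du$, $Dv$ can be made
zero if it lies in $W$.

\begin{enumerate}
\item $\dim DZ=2$. Then $D|_Z$ is one Jordan block, so $Fz=D^2Z$ and $W=DZ$. If
$L'=W$, we make $Du=Dv=0$ and choose $e\in Z$ with $D^2e=z$. If $L'=Z$, we
choose $u,v$ with $Du\notin W$ and $Dv=0$, and rescale $v$ to get $z=D^3u$.
\item $\dim DZ=1$. Then $D^2$ maps $K/Z$ onto the line $DZ$, so we choose $u,v$
with $D^2u\neq 0=D^2v$. Now $Z=\langle Du\rangle\oplus N$, where the plane
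$N=Z\cap\ker D$ contains $W$ and $Dv$. If $W=N$, we make $Dv=0$. Otherwise
$W=DZ$, and we rescale $v$ to get $z=D^2u$. Then either $Dv\in W$, and we make
$Dv=0$ and choose $e\in N\setminus W$; or $N=\langle D^2u,Dv\rangle$.
\end{enumerate}

The five outcomes are shown below. In each row the Jordan chains of $D$ form a
basis of $K$.
$$\begin{array}{c|l|c}
(\dim DZ,\dim W,\dim L') & \text{Jordan chains of $D$} & [u,v]\\ \hline
(2,2,2) & (e,De,D^2e),\ (u),\ (v) & D^2e\\
(2,2,3) & (u,Du,D^2u,D^3u),\ (v) & D^3u\\
(1,2,3) & (u,Du,D^2u),\ (v),\ (z) & z\\
(1,1,2) & (u,Du,D^2u),\ (v),\ (e) & D^2u\\
(1,1,3) & (u,Du,D^2u),\ (v,Dv) & D^2u
\end{array}$$
All of them satisfy (\ref{eq_D}), and their triples differ. So $r=1$
contributes $4+5=9$.

\subsection{$r=2$}\label{sec_r2}

By Lemma \ref{lem_pair} we have to count the admissible pairs $(U,M)$. Put
$B=UA$. The chain $A\supset B\supset UB\supset U^2B\supset\cdots$ decreases
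strictly until it reaches $0$. As $\dim M\geq 3$, there are two possibilities.

First let $\dim B=3$. Then $M=A$, which is always admissible, or $M=B$, which
is admissible when $U$ is faithful on $B$. Fix $a\in A\setminus B$. Then
$B=Ua+UB$, so $\dim UB$ is $1$ or $2$.

\begin{enumerate}
\item[(a)] $\dim UB=1$. Write $UB=Fw$. Then $A=Fa\oplus Ua\oplus Fw$, with
$Ua\cong U$ and $Uw=0$. The action is determined by the nonzero symmetric form
$f$ on $U$ with $uu'a=f(u,u')w$, and every such form occurs. Other choices of
$a,w$ only rescale $f$. So the spaces $U$ correspond to the $s+1$ similarity
classes of Lemma \ref{lem_plane}. Such a $U$ is faithful on $B$ precisely when
$f$ is non-degenerate. We get $s+1$ pairs with $M=A$ and $s$ pairs with $M=B$.

\item[(b)] $\dim UB=2$. As $B/UB$ is a line, $U$ has a basis $X,Y$ with
$Ya\in UB$. Then $YU^kA\subset U^{k+2}A$, so $X$ maps each factor
$U^kA/U^{k+1}A$ onto the next. Hence $a,Xa,X^2a,X^3a$ is a basis of $A$, and
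since $Y$ commutes with $X$ we have $Y=\alpha X^2+\beta X^3$. If $\alpha\neq 0$,
we rescale $Y$ to get $\alpha=1$, and then $Y=(X+\frac12\beta Y)^2$. So, after
renaming, $U=\langle X,X^3\rangle$ or $U=\langle X,X^2\rangle$, where $X$ is one
Jordan block. Only the second space is faithful on $B$. We get two pairs with
$M=A$ and one with $M=B$.
\end{enumerate}

Now let $\dim B=2$. Then $M$ is a hyperplane containing $B$, and $\dim UB$ is
$0$ or $1$.

\begin{enumerate}
\item[(c)] $UB=0$. Choose $c\in M\setminus B$ and $e\in A\setminus M$.
Faithfulness says that $u\mapsto uc$ is a bijection $U\to B$. So the pair is
determined by the $T\in\End(U)$ with $ue=(Tu)c$, and every $T$ occurs. Modulo
$B$, the other choices of $c,e$ are $\alpha c$, $\beta e+\gamma c$ with
$\alpha\beta\neq 0$. They replace $T$ by $\alpha^{-1}(\beta T+\gamma)$. By
Lemma \ref{lem_plane} we get $s+2$ pairs.

\item[(d)] $\dim UB=1$. The restrictions to $B$ of the elements of $U$ are maps
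between the lines $B/UB$ and $UB$. So $U$ has a basis $X,Y$ with $XB=UB$ and
$YB=0$, and $Y$ is unique up to a factor. Then $XY=YX=Y^2=0$. Hence
$YA=B\cap\ker X=XB$, and $B=XA+YA=XA$. So $X$ has rank $2$, while $X^2$ and $Y$
have the same $1$-dimensional image. We now have three hyperplanes containing
$B$, none of which depends on a choice:
$$M,\qquad \ker Y,\qquad H=\ker X^2=\{a\in A\mid U^2a=0\}.$$
Faithfulness says that $M\neq\ker Y$. Choose $e\in\ker X\setminus B$. Then
$H=B+Fe$, and $a,Xa,X^2a,e$ is a basis of $A$ for any $a\notin H$.

If $H=M$, we take $a\in\ker Y$ and rescale $Y$ to get $Ye=X^2a$. If $H\neq M$,
we take $a\in M$ and rescale $Y$ to get $Ya=X^2a$. Then $Ye=0$ if $H=\ker Y$,
and otherwise we rescale $e$ to get $Ye=X^2a$. Each of these three
prescriptions defines an admissible pair, and the position of $H$ distinguishes
them.
\end{enumerate}

So $r=2$ contributes $(2s+1)+3+(s+2)+3=3s+9$.

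\subsection{$L'$ not abelian}\label{sec_nonab}

By Lemma \ref{lem_cent}, $L/L^2$ is a plane, the next four factors are lines,
and $L^6=0$. So there are $x_1,x_2$ spanning $L$ modulo $L^2$ with
$[x_2,L^2]\subset L^4$. For any such choice put
$$x_3=[x_1,x_2],\quad x_4=[x_1,x_3],\quad x_5=[x_1,x_4],\quad x_6=[x_4,x_3].$$
The Jacobi identity gives
\begin{equation}\label{eq_jac}
[x_2,x_4]=[x_1,[x_2,x_3]]\in L^5,\qquad [x_2,x_5]=x_6+[x_1,[x_2,x_4]]=x_6.
\end{equation}
Thus $x_3,x_4,x_5$ span $L^2/L^3$, $L^3/L^4$, $L^4/L^5$, and $x_6$ spans
$[L^2,L^3]=L^5$. Since $[x_2,x_5]\neq 0$, we can add a multiple of $x_2$ to
$x_1$ to get $[x_1,L^4]=0$. For this new choice (\ref{eq_jac}) gives
$[x_2,x_4]=0$, and the only bracket not yet known is $[x_2,x_3]=ax_5+bx_6$.

Replacing $x_2$ by $x_2+\mu x_4$ replaces $x_3$ by $x_3+\mu x_5$, fixes
$x_4,x_5,x_6$, and changes $b$ to $b+2\mu$. So we make $b=0$. If $a\neq 0$,
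then dividing $x_2$ by $a$ makes $a=1$. We are left with
$$[x_1,x_i]=x_{i+1}\ \ (i=2,3,4),\quad [x_2,x_3]=ax_5,\quad
[x_2,x_5]=[x_4,x_3]=x_6,\qquad a\in\{0,1\}.$$
These tables are graded, with $x_1,\ldots,x_6$ of degrees $1,2,3,4,5,7$. Hence
the Jacobi identity needs checking only on $x_1,x_2,x_4$, where it holds. So
both define nilpotent Lie algebras with $L'$ not abelian. They are not
isomorphic, as $\{x\mid [x,L']\subset L^5\}$ has dimension $5$ for $a=0$ and
dimension $4$ for $a=1$. This case contributes $2$.

\subsection{The list}

Adding the four contributions gives
$$N_6(F)=(s+6)+9+(3s+9)+2=26+4s.$$
We have $s=1$ for $\C$, $s=2$ for $\R$ and for $\F_q$ with $q$ odd, and $s$ is
infinite for $\Q$. This proves Theorem \ref{main}.

For reference, here are the names that our normal forms carry in
\cite{degraaf}, in the order in which we found them. The parameter $\epsilon$
runs through $E$. Each identification is a relabelling of basis vectors, up to
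signs.
$$\begin{array}{l|l|c}
\text{case} & \text{Lie algebras} & \text{number}\\ \hline
r=0,\ \dim L'\neq 2 & L_{6,1},\ L_{6,2},\ L_{6,4},\ L_{6,26} & 4\\
r=0,\ \dim L'=2 & L_{6,8},\ L_{6,22}(\epsilon) & s+2\\
r=1,\ K\text{ abelian} & L_{6,18},\ L_{6,7},\ L_{6,25},\ L_{6,3} & 4\\
r=1,\ K\text{ not abelian} & L_{6,10},\ L_{6,12},\ L_{6,19}(0),\ L_{6,5},\
L_{6,23} & 5\\
r=2,\ \text{(a)} & L_{6,21}(\epsilon);\ \ L_{6,19}(\epsilon)\text{ with }
\epsilon\neq 0 & 2s+1\\
r=2,\ \text{(b)} & L_{6,17},\ L_{6,15},\ L_{6,13} & 3\\
r=2,\ \text{(c)} & L_{6,9},\ L_{6,24}(\epsilon) & s+2\\
r=2,\ \text{(d)} & L_{6,20},\ L_{6,6},\ L_{6,11} & 3\\
L'\text{ not abelian} & L_{6,16},\ L_{6,14} & 2
\end{array}$$

\section{Example}\label{sec_exa}

The proof also locates a given Lie algebra in the list. We take the one that
illustrates the recognition procedure of \cite{degraaf}:
\begin{gather*}
[x_1,x_2]=x_3+x_6,\quad [x_1,x_3]=x_5+x_6,\quad [x_1,x_4]=x_5,\\
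[x_2,x_3]=x_6,\quad [x_2,x_4]=2x_5+x_6.
\end{gather*}
Here $L'=\langle x_3,x_5,x_6\rangle$, $K=\langle x_3,\ldots,x_6\rangle$ and
$B=\langle x_5,x_6\rangle$, so we are in case (c) of Section \ref{sec_r2}. With
$X=\ad x_1$, $Y=\ad x_2$, $c=x_3$ and $e=x_4$ we read off $TX=X-Y$ and
$TY=2X-Y$. Hence $\tr T=0$, $T^2=-1$ and $L\cong L_{6,24}(-1)$. This agrees
with the answer $L_{6,24}(-4)$ found in \cite{degraaf}.

\section{Comments}\label{sec_comm}

The theorem and the list are those of \cite{degraaf}. What we add is the
reduction in Lemmas \ref{lem_cent} and \ref{lem_pair} and the count built on
it, which we have not seen elsewhere.

The idea of describing $L$ by its action on a large abelian ideal goes back to
Morozov \cite{morozov}. The tables of D.~Burde and M.~Ceballos (\cite{buce},
over $\C$), which rest on the classification, show that only $L_{6,14}$ and
$L_{6,16}$ lack an abelian ideal of codimension at most $2$. Such an ideal need
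not be unique, and that is our reason for using $K$ instead. Centralisers of
this kind are a standard tool for $p$-groups. In particular, the choice of $x_2$
in Section \ref{sec_nonab} is the usual one for groups and Lie algebras of
maximal class (N.~Blackburn \cite{blackburn}, M.~Vergne \cite{vergne}).

The invariants of the four families are also known. The Pfaffian form of
Section \ref{sec_r0} is due to J.~Scheuneman \cite{scheuneman}; in the guise of
the Klein quadric it is applied to the same Lie algebras in \cite{stroppel},
\cite{cgs} and \cite{bamu}. The endomorphism $T$ in case (c) of Section
\ref{sec_r2} occurs in \cite{bamu}, where it is extracted from a second
cohomology space. The coefficients of the form $f$ in case (a) appear in the
cocycle calculations of \cite{degraaf}. Cases (a) and (b) together amount to the
familiar description of the ideals of colength $4$ in $F[[X,Y]]$, here up to
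linear substitutions.

The assumption on the characteristic entered in three places: in Lemma
\ref{lem_plane}, in completing the square in case (b), and in removing $b$ in
Section \ref{sec_nonab}. For characteristic $2$, where the answer is different,
see \cite{cgs}.

\end{document}
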